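\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\bH}{\mathbf H}
\newcommand{\bX}{\mathbf X}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\llcorner}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tr}{\operatorname{tr}}

\title[Fracture in a nonlocal plate]{Fracture in a nonlocal plate and its convergence to Griffith crack growth}
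\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a peridynamic plate whose energy is built from second differences and the nonlocal Laplacian, and whose pairs of opposite bonds may break. As the horizon goes to zero, the energy $\Gamma$-converges to that of a brittle Kirchhoff plate: the classical bending energy, with any Poisson ratio in $(-1,1)$, plus a constant times the measure of the set where the deflection or its slope jumps. This is the second-order counterpart of Gobbino's theorem on a conjecture of De Giorgi. We then make breaking irreversible. For a clamped plate on an elastic foundation under a time-dependent load, we prove that the incremental evolutions converge, along a subsequence, to a quasistatic crack growth in the sense of Francfort and Marigo. The results hold in every dimension $d\ge2$, with no assumption on the cracks and no relation between the time step and the horizon.
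\end{abstract}

\maketitle

\section{Introduction}

A thin plate can fail along a curve in two ways. Its deflection may jump, or it may fold along a crease where only the slope jumps. Both lie outside the $W^{2,2}$ setting of classical plate theory. Peridynamics \cite{Silling} replaces derivatives by interactions within a horizon $\del$, so that discontinuous deflections are admissible from the start. O'Grady and Foster \cite{OF} modeled bending in this framework through pairs of opposite bonds. Radu, Toundykov and Trageser \cite{RTT}, motivated by the formation and growth of cracks in plates, introduced a nonlocal biharmonic operator and recovered the classical clamped and hinged problems as $\del\to0$. Their model is linear and its limits have no cracks. It leaves open whether a nonlocal plate that can break converges to a classical theory of plate fracture.

We answer this question for equilibria and for quasistatic evolutions. In the simplest case the energy, after the broken pairs are chosen optimally, is
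\begin{equation}\label{model}
\int_{\R^d}\int_{\R^d}\min\Big\{\frac{|u(x+\del\xi)-2u(x)+u(x-\del\xi)|^2}{|\del\xi|^4},\frac1\del\Big\}\rho(\xi)\,d\xi\,dx .
\end{equation}
The general model also contains the nonlocal Laplacian of \cite{RTT}, which adjusts the Poisson ratio.

For first differences, the convergence of such energies to the Mumford--Shah functional was conjectured by De Giorgi and proved by Gobbino \cite{Gobbino}. A version for the symmetric gradient is given in \cite{ADKT}, and Lipton \cite{Lipton} studied peridynamic dynamics with reversible potentials of this type. At second order the expected limit is of Blake--Zisserman type \cite{CLT}. Elliptic approximations of such functionals appear in \cite{AFM}, and a brittle plate energy is derived from a thin body in \cite{AT}. Braides \cite{Braides} found the limit of truncated second differences on a one-dimensional lattice. On a planar lattice, Braides, Defranceschi and Vitali \cite{BDV} proved compactness and upper and lower bounds, and identified the limit on a special class of functions.

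Irreversible crack growth in the sense of \cite{FM} was constructed for first-order energies in \cite{FL,DFT}. It has been obtained as a limit of phase-field \cite{Giacomini} and eigenfracture \cite{DF} models. For plates, Acanfora and Ponsiglione \cite{AP} constructed evolutions whose cracks have a bounded number of components. We know of no earlier identification of the $\Gamma$-limit of \eqref{model}, and of no convergence theorem for crack growth in a nonlocal plate. The following table places our results.
\begin{center}
\begin{tabular}{l|l}
\bf Nonlocal plate & \bf Limit as $\del\to0$\\ \hline
No breaking & Clamped or hinged elastic plate \cite{RTT}\\
Reversible breaking & Griffith energy of a plate (Theorem \ref{thm:gamma})\\
Irreversible breaking & Quasistatic crack growth (Theorem \ref{thm:main})
\end{tabular}
\end{center}

\medskip
\noindent{\bf Jumps and creases.} Two difficulties have no analogue at first order. The first is that a crease placed at a lattice site breaks one pair, while a jump breaks two \cite{Braides}. Estimating one lattice at a time, as in \cite{Gobbino}, therefore gives only half of the correct energy for a crease. We compare each lattice with its sublattices and show that almost none of them can make this saving.

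The second concerns irreversibility. The jump transfer argument of Francfort and Larsen \cite{FL} rests on the fact that a crack which has opened in one way may open in any other way at no cost. Broken pairs need not behave like this. Let $u$ equal $0$, $\frac12$, $1$ on the layers $\{x_1<0\}$, $\{0<x_1<\del/2\}$, $\{x_1>\del/2\}$, and break exactly the pairs that $u$ bends. The pairs with one point in each layer survive. A function that is affine on each layer and does not bend them has the same gradient on all three layers. This damage thus permits a jump but resists a fold. We show that such behavior on the limit crack requires an excess of dissipated energy. We also show, before stability of the limit is known, that minimizing evolutions create their cracks without excess.

\medskip
The paper establishes the following:
\begin{itemize}
\item compactness for deflections with bounded $L^2$ norm and bounded energy, by means of a Whitney-type inequality that tolerates broken pairs (Theorem \ref{thm:compact});
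\item pointwise and $\Gamma$-convergence of the energies to $\int\Psi(\nabla^2u)\,dx+\beta\,\cH^{d-1}(\Gamma_u)$, where $\Gamma_u$ is the set of jumps and creases and $\Psi$, $\beta$ are explicit (Theorem \ref{thm:gamma});
\item convergence of the irreversible evolutions to a globally stable crack growth with exact energy balance, including convergence of the deflection, the bending energy and the damage at every time (Theorem \ref{thm:main}).
\end{itemize}
The evolutions are defined by global minimization. We do not treat inertia or hinged edges.

Section 2 sets up the two models. Section 3 proves compactness and a gluing lemma, and Section 4 identifies the limit energy. Section 5 shows when existing damage can carry a new discontinuity. Section 6 treats the evolution.

\section{Background}

Throughout, $\Om\subset\R^d$, $d\ge2$, is a bounded open Lipschitz set. We write $\cH=\cH^{d-1}$, $\hat\xi=\xi/|\xi|$ and $A^r=\{x:\dist(x,A)\le r\}$. The norm and product of $L^2(\R^d)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The nonlocal clamped condition is imposed through the space
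\[
\bH=\{u\in L^2(\R^d): u=0\text{ outside }\Om\}.
\]
The horizon $\del$ lies in $(0,1)$. Along a sequence $\del_n\to0$ we abbreviate the subscript $\del_n$ to $n$, and often write $\del$ for $\del_n$. Physical constants are normalized to one.

\subsection{Operators}

\begin{assumption}[Kernel]\label{as:kernel}
The kernel $\rho$ is bounded, radial, nonincreasing in $|\xi|$, positive on $B_1$, zero elsewhere, and has integral $1$. We write $d\rho=\rho(\xi)\,d\xi$. A number $\alpha>-1$ is fixed.
\end{assumption}

\begin{definition}[Nonlocal curvature]
The \emph{pair} $(x,\xi)\in\R^d\times B_1$ consists of the two bonds from $x$ to $x\pm\del\xi$. Its curvature is
\[
\kappa_\del[u](x,\xi)=\frac{\Delta_{\del\xi}u(x)}{|\del\xi|^2},\qquad \Delta_zu(x)=u(x+z)-2u(x)+u(x-z).
\]
\end{definition}

The scaled nonlocal Laplacian of \cite{RTT} is $\mathcal L_\del[u]=d\int\kappa_\del[u]\,d\rho$. On $L^2(d\rho)$ consider the positive definite form
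\[
\cW(\kappa)=\int\kappa^2\,d\rho+\alpha\Big(\int\kappa\,d\rho\Big)^2 .
\]
The energy of an intact plate is $\int\cW(\kappa_\del[u])\,dx$. Its second term is $\alpha d^{-2}\|\mathcal L_\del[u]\|^2$, the quadratic form of the nonlocal biharmonic operator.

\begin{definition}[Damage]
A \emph{damage set} is a Borel set $D\subset\Om^\del\times B_1$ that is invariant under $\xi\mapsto-\xi$. Its elements are the broken pairs, and $D_x$ is its section at $x$. The densities of bending energy and of dissipated energy are
\begin{align*}
W_\del[u,D](x)&=\min\{\cW(\kappa):\kappa=\kappa_\del[u](x,\cdot)\text{ outside }D_x\},\\
M_\del[D](x)&=\frac1\del\int_{D_x}d\rho .
\end{align*}
\end{definition}

Thus a broken pair relaxes freely, and $W_\del$ is quadratic in $u$ and nonincreasing in $D$. With $\kappa=\kappa_\del[u](x,\cdot)$ and $b=\int_{D_x}d\rho$,
\[
W_\del[u,D](x)=\int_{D_x^c}\kappa^2\,d\rho+\frac{\alpha}{1+\alpha b}\Big(\int_{D_x^c}\kappa\,d\rho\Big)^2 .
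\]
This is comparable to its first term, with constants depending only on $\alpha$. If $D$ is already broken, the least energy needed to realize $u$ over a Borel set $A$ is
\[
F_\del(u,D;A)=\inf_{D'\supset D}\int_A\big(W_\del[u,D']+M_\del[D'\setminus D]\big)\,dx .
\]
It is additive in $A$ and nonincreasing in $D$. The \emph{reduced energy} is $E_\del(u)=F_\del(u,\emptyset;\R^d)$. For $\alpha=0$ it equals \eqref{model}. For estimates we use
\[
T_\del[u,D](x)=\int_{D_x^c}\min\{\kappa_\del[u]^2,1/\del\}\,d\rho,\qquad T_\del[u]=T_\del[u,\emptyset].
\]
The following bounds are immediate; the upper bound on $F_\del$ comes from breaking the pairs with $\kappa_\del[u]^2>1/\del$:
\begin{equation}\label{elementary}
\begin{gathered}
c\int_AT_\del[u,D]\le F_\del(u,D;A)\le C\int_AT_\del[u,D],\\
T_\del[u]\le T_\del[u,D]+M_\del[D],\qquad T_\del[u+v]\le2T_\del[u]+2T_\del[v].
\end{gathered}
\end{equation}
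A sequence $(u_n,D_n)$ with $u_n\in\bH$ is called \emph{bounded} if
\[
\sup_n\Big(\|u_n\|+\int\big(W_n[u_n,D_n]+M_n[D_n]\big)\,dx\Big)<\infty .
\]

\subsection{Function spaces}

A function belongs to $GSBV$ if its truncations belong to $SBV_{\rm loc}(\R^d)$; see \cite[Section 4.5]{AFP}. Derivatives of such functions are approximate derivatives. If $u,\partial_1u,\dots,\partial_du\in GSBV$, the \emph{crack} $\Gamma_u$ is the union of the jump sets of their truncations. It is countably rectifiable, with normal $\nu$. Put
\[
\bX=\{u\in\bH:\ u,\partial_iu\in GSBV,\ \nabla^2u\in L^2,\ \cH(\Gamma_u)<\infty\}.
\]
The crack may contain parts of $\partial\Om$, where the plate has left its clamp.

\begin{theorem}[Carriero, Leaci and Tomarelli \cite{CLT}; see also \cite{AFM}]\label{thm:clt}
Let $v_n$ be supported in a fixed ball, with $v_n,\partial_iv_n\in GSBV$ and $\|v_n\|+\|\nabla^2v_n\|+\cH(\Gamma_{v_n})$ bounded. Then along a subsequence $v_n\to v$ and $\nabla v_n\to\nabla v$ a.e., where $v,\partial_iv\in GSBV$ and $\|v\|+\|\nabla^2v\|+\cH(\Gamma_v)<\infty$.
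\end{theorem}

Let $u\in\bX$, and apply the slicing theorem \cite[Theorem 3.108]{AFP} to the truncations of $\partial_iu$ and then of $u$. For a unit vector $\theta$ and a.e.\ $y\in\theta^\perp$, it shows that $w(s)=u(y+s\theta)$ is piecewise $W^{2,2}$, with $w''=\nabla^2u\,\theta\cdot\theta$. It also shows that the traces of $u$ and $\nabla u$ on $\Gamma_u$ are finite $\cH$-a.e.\ and give the one-sided limits of $w$ and $w'$. A discontinuity of $w$ or $w'$ is called a \emph{break point}. A nonzero jump of $\nabla u$ is orthogonal only to a null set of directions. Hence, for a.e.\ $(\theta,y)$, the break points are exactly the points where the line meets $\Gamma_u$. By the area formula,
\begin{equation}\label{area}
\int_{\theta^\perp}\#\{s:y+s\theta\in\Gamma_u\cap A\}\,dy=\int_{\Gamma_u\cap A}|\nu\cdot\theta|\,d\cH .
\end{equation}

\begin{definition}[Griffith energy of a plate]
For a matrix $A$ with symmetric part $A^s$, let
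\[
\Psi(A)=\cW(A\hat\xi\cdot\hat\xi)=\frac{2|A^s|^2+(\tr A)^2}{d(d+2)}+\frac{\alpha}{d^2}(\tr A)^2,\qquad \beta=2\int|\xi_1|\,d\rho .
\]
For $u\in\bX$ and a Borel set $U$, let $E_0(u;U)=\int_U\Psi(\nabla^2u)\,dx+\beta\cH(\Gamma_u\cap U)$. We put $E_0(u)=E_0(u;\R^d)$ on $\bX$ and $E_0=+\infty$ on $\bH\setminus\bX$.
\end{definition}

For $d=2$, $\Psi$ is the Kirchhoff bending form with Poisson ratio $(1+2\alpha)/(3+2\alpha)$. This ratio takes every value in $(-1,1)$.

\begin{lemma}[Upper bound]\label{lem:upper}
For $v\in\bX$ and every Borel set $A$,
\[
\limsup_{\del\to0}F_\del(v,\emptyset;A)\le E_0(v;\overline A).
\]
\end{lemma}

\begin{proof}
Let $\bar\kappa_\del(x,\xi)=\int_{-1}^1(1-|s|)\nabla^2v(x+s\del\xi)\hat\xi\cdot\hat\xi\,ds$ and $D=\{\kappa_\del[v]\ne\bar\kappa_\del\}$. By Taylor's formula, for a.e.\ pair in $D$ the segment $[x-\del\xi,x+\del\xi]$ meets $\Gamma_v$. So \eqref{area} gives $\int_AM_\del[D]\le\beta\cH(\Gamma_v\cap A^\del)$. Moreover $W_\del[v,D]\le\cW(\bar\kappa_\del)$, and $\bar\kappa_\del\to\nabla^2v\,\hat\xi\cdot\hat\xi$ in $L^2(dx\,d\rho)$.
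\end{proof}

\section{Compactness theorems}

Let $\varphi(t)=\min\{t^2,1\}$, so that $\varphi(a+b)\le2\varphi(a)+2\varphi(b)$. The next lemma says that a function whose second differences are mostly small is mostly close to an affine function. The idea of correcting the function by a majority vote comes from the linearity test of Blum, Luby and Rubinfeld \cite{BLR}.

\begin{lemma}[Truncated Whitney inequality]\label{lem:whitney}
For every Borel function $u:\R^d\to\R$ there is an affine function $\ell$ with
\[
\int_{B_1}\varphi(u-\ell)\,dx\le C_d\int_{B_{10}}\int_{B_{10}}\varphi(\Delta_\xi u(x))\,d\xi\,dx .
\]
\end{lemma}

\begin{proof}
Call the double integral $\eta$. Since $\varphi\le1$, we may assume that $\eta$ is small. Put $m(x,\xi)=\frac12(u(x+\xi)+u(x-\xi))$. The identity
\[
4m(x,\xi)-4m(x,\zeta)=\sum_\pm\big(\Delta_\xi u(x\pm\zeta)-\Delta_\zeta u(x\pm\xi)\big)
\]
gives $\int_{B_2}\int_{B_2}\varphi(m(x,\xi)-m(x,\zeta))\,d\xi\,d\zeta\le C\eta$ for \emph{every} $x\in B_4$. Let $v(x)$ be the smallest median of $m(x,\cdot)$ on $B_2$. For each $\xi$, the inequality $|m(x,\xi)-m(x,\zeta)|\ge|m(x,\xi)-v(x)|$ holds for at least half of all $\zeta$. Hence
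\begin{equation}\label{median}
\int_{B_2}\varphi(m(x,\xi)-v(x))\,d\xi\le C\eta\qquad\text{for every }x\in B_4 .
\end{equation}
Since $m-u=\frac12\Delta_\xi u$, it follows that $\int_{B_4}\varphi(u-v)\le C\eta$.

Fix $x\in B_2$ and $z\in B_1$. We have
\[
m(x+z,\xi+\zeta)+m(x-z,\xi-\zeta)-2m(x,\xi)=\tfrac12\sum_\pm\Delta_{z\pm\zeta}u(x\pm\xi).
\]
Averaging over $\xi,\zeta\in B_1$ and using \eqref{median} gives $\varphi(\Delta_zv(x))\le C\eta$. As $\eta$ is small, $|\Delta_zv(x)|\le C\sqrt\eta$ for all such $x$ and $z$.

Choose $L$ with $|B_3\cap\{|v|>L\}|<|B_1|/2$. For each $x\in B_2$ there is $z\in B_1$ with $|v(x\pm z)|\le L$, so $v$ is bounded on $B_2$. For an even mollifier $\psi$ supported in $B_1$, we have on $B_1$
\[
\psi*v-v=\frac12\int\psi(z)\Delta_zv\,dz,\qquad \nabla^2(\psi*v)=\frac12\int\nabla^2\psi(z)\Delta_zv\,dz .
\]
Both are $O(\sqrt\eta)$. Take for $\ell$ the first-order Taylor polynomial of $\psi*v$ at $0$.
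\end{proof}

Let $u\in\bH$ and $\sigma\in(0,\frac12]$. Tile $\R^d$ by a grid of cubes $Q$ with side $\sigma\del/(20\sqrt d)$ and centers $x_Q$. Let $\ell_Q$ be the affine function obtained from Lemma \ref{lem:whitney}, applied to $\del^{-3/2}u$ and rescaled to $B_{\sigma\del/10}(x_Q)\supset3Q$. If $3Q$ misses $\Om$, take $\ell_Q=0$. Define
\[
\eta_Q=\frac1{|Q|}\int_{3Q}\varphi\Big(\frac{u-\ell_Q}{\del^{3/2}}\Big)dx,\qquad O=\bigcup_Q\{x\in3Q:|u-\ell_Q|>\del^{3/2}\}.
\]
Points of $O$ are called \emph{outliers}. The balls $B_{\sigma\del}(x_Q)$ have bounded overlap, so for every Borel set $A$
\begin{equation}\label{cubes}
\begin{split}
|O\cap A|\le\sum_{3Q\cap A\ne\emptyset}|Q|\eta_Q&\le C_d\,\del\int_{A^\del}\fint_{B_\sigma}\min\{\kappa_\del[u]^2,1/\del\}\,d\xi\,dx\\
&\le C_\sigma\del\int_{A^\del}T_\del[u]\,dx .
\end{split}
\end{equation}
Call $Q$ \emph{good} if $\eta_Q\le\frac14$, and \emph{bad} otherwise. If two good cubes $Q,Q'$ touch, both $\ell_Q$ and $\ell_{Q'}$ are within $\del^{3/2}$ of $u$ on at least half of $Q$. An affine function is controlled by its mean square over any such subset. Therefore
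\begin{equation}\label{neighbors}
|(\ell_Q-\ell_{Q'})(x_Q)|+\del|\nabla\ell_Q-\nabla\ell_{Q'}|\le C_\sigma\del^{3/2}(\eta_Q+\eta_{Q'})^{1/2}.
\end{equation}

\begin{theorem}[Compactness]\label{thm:compact}
Let $u_n\in\bH$ with $\|u_n\|+E_n(u_n)$ bounded. Then a subsequence converges in measure, and hence in $L^1$ and weakly in $L^2$, to some $u\in\bX$. Along any such subsequence, and for each fixed $\sigma$, the step functions with values $\ell_Q(x_Q)$ and $\nabla\ell_Q$ on $Q$ converge in measure to $u$ and $\nabla u$.
\end{theorem}

\begin{proof}
Let $\Sigma_n$ be the union of the cubes that are bad or touch a bad cube. By \eqref{cubes} there are $O(\del^{1-d})$ of them, so $|\Sigma_n|\to0$ and $\cH(\partial\Sigma_n)$ is bounded. Take a smooth partition of unity $\psi_Q$, supported in $2Q$, with $|\nabla^j\psi_Q|\le C\del^{-j}$. Put $\tilde u_n=\sum\psi_Q\ell_Q$ outside $\Sigma_n$ and $\tilde u_n=0$ on $\Sigma_n$. On a cube $Q\not\subset\Sigma_n$, \eqref{neighbors} gives
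\[
|\nabla^j(\tilde u_n-\ell_Q)|^2\le C\del^{3-2j}\sum_{Q'\subset3Q}\eta_{Q'},\qquad j=0,1,2 .
\]
So $\|\nabla^2\tilde u_n\|$ is bounded by \eqref{cubes}. The norms $\|\tilde u_n\|$ are bounded because $|\ell_Q-u_n|\le\del^{3/2}$ on at least half of each good cube. Theorem \ref{thm:clt} now applies to $\tilde u_n$. Since $|O|\to0$, both $u_n-\tilde u_n$ and $\nabla\ell_Q-\nabla\tilde u_n$ tend to zero in measure. All assertions follow.
\end{proof}

Slopes are not bounded in any $L^p$ space, so two deflections cannot be joined by an ordinary cut-off. We use a smooth cut-off where their difference and its slope are small, and a sharp one elsewhere.

\begin{lemma}[Gluing]\label{lem:glue}
Let $w_n\in\bH$ converge to $w$ in measure, with $\|w_n\|+E_n(w_n)$ bounded. Let $N$ be compact, $U\supset N$ open and $\eta>0$. There are Borel functions $0\le\chi_n\le1_U$ such that $v_n=w+\chi_n(w_n-w)$ satisfies, for large $n$ and every damage set $D$,
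\[
F_n(v_n,D;\R^d)\le F_n(w_n,D;U)+E_0(w;\R^d\setminus N)+\eta .
\]
\end{lemma}

\begin{proof}
It suffices to obtain the error $C\eta$. If $N=\emptyset$, take $\chi_n=0$.

\textbf{Step 1.} Put $z_n=w_n-w$ and $r=\dist(\cdot,N)$. We have $w\in\bX$, and $\int(T_n[w]+T_n[z_n])$ is bounded. Among sufficiently many disjoint layers $\{a<r<a+5b\}$ with $a,b>0$ and $N^{a+5b}\subset U$, one carries at most $\eta$ of this integral. After splitting the sequence into finitely many parts, we may assume that it is the same layer for all $n$. Let $Y=\{a+b\le r\le a+4b\}$. Fix a smooth $0\le\phi\le1$ equal to $1$ on $\{r\le a+2b\}$ and to $0$ on $\{r\ge a+3b\}$. Below, only the constants $C_\phi$ depend on the layer.

Use the cubes of $z_n$ with $\sigma=\frac12$, and set $P_Q=\min\{1,|\ell_Q(x_Q)|+|\nabla\ell_Q|\}$. By Theorem \ref{thm:compact} the corresponding step function $P$ tends to zero in measure. For $s\in(\frac14,\frac34)$, define on $Q$
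\[
\chi_n=\phi\quad\text{if }P_Q\le s,\qquad \chi_n=1_{\{\phi(x_Q)>s\}}\quad\text{if }P_Q>s .
\]
For large $n$, the curvatures of $v_n$ are those of $w_n$ over $\{r<a+b\}$ and those of $w$ over $\{r>a+4b\}$. By Lemma \ref{lem:upper} and \eqref{elementary}, it remains to prove
\begin{equation}\label{gluegoal}
\int_YT_n[\chi_nz_n]\,dx\le C\eta+o(1).
\end{equation}

\textbf{Step 2.} Call an ordered couple $(Q,Q')$ of touching cubes that meet $Y^\del$ \emph{exceptional} in three cases: one of the cubes is bad; or $P_Q>s\ge P_{Q'}$; or $P_Q>s$ and $\phi(x_Q)>s\ge\phi(x_{Q'})$. By \eqref{cubes}, at most $C\eta\del^{1-d}$ couples contain a bad cube. For two good cubes, \eqref{neighbors} gives $|P_Q-P_{Q'}|\le C\del+C\del^{1/2}(\eta_Q+\eta_{Q'})^{1/2}$; here we use that the cube with the smaller value has $|\nabla\ell|\le1$, unless both values equal $1$. The set of $s$ for which such a couple is exceptional therefore has length at most
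\[
\big(C_\phi\del+C\del^{1/2}(\eta_Q+\eta_{Q'})^{1/2}\big)1_{\{P_Q>1/4\}}.
\]
Let $V_n=|\{P>\frac14\}|$, which tends to $0$. By the Cauchy--Schwarz inequality and \eqref{cubes}, the average over $s$ of the number of these couples is at most $C_\phi(V_n+V_n^{1/2})\del^{1-d}$. We can thus choose $s=s_n$ so that there are at most $(C\eta+o(1))\del^{1-d}$ exceptional couples in all.

\textbf{Step 3.} Since $T_n\le1/\del$, the points $x$ for which $B_\del(x)$ meets a cube of an exceptional couple contribute at most $C\eta+o(1)$ to \eqref{gluegoal}. By \eqref{cubes}, the pairs with $x+\del\xi\in O$ or $x-\del\xi\in O$ contribute at most $C\eta$.

Consider any other pair, with $x\in Q$. If $P_Q>s$, then $\chi_n$ is identically $0$ or $1$ on $B_\del(x)$, so $|\kappa_n[\chi_nz_n]|\le|\kappa_n[z_n]|$. If $P_Q\le s$, then $\chi_n=\phi$ on $B_\del(x)$. Applying \eqref{neighbors} along a bounded number of cubes gives $z_n(x\pm\del\xi)=\ell_Q(x\pm\del\xi)+O(\del^{3/2})$. From
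\[
\Delta_{\del\xi}(\phi z_n)(x)=\phi(x)\Delta_{\del\xi}z_n(x)+\sum_\pm\big(\phi(x\pm\del\xi)-\phi(x)\big)z_n(x\pm\del\xi)
\]
we obtain $|\kappa_n[\chi_nz_n]|\le|\kappa_n[z_n]|+C_\phi(P_Q+\del^{1/2}/|\xi|)$. Finally $\int P^2\,dx\to0$, and $\int\min\{\del/|\xi|^2,1/\del\}\,d\rho\to0$ because $d\ge2$. This proves \eqref{gluegoal}.
\end{proof}

\section{Convergence of the nonlocal energies}

\subsection{Chains}

Fix $R$ with $\Om\subset B_{R-2}$. A \emph{chain} consists of a lattice $Z=h(\tau+\mathbb Z)$, a function $a:Z\to\R$ vanishing outside $(1-R,R-1)$, and a set $S\subset Z\cap(-R,R)$ of broken sites. Its energy is
\[
e=\#S+h^{-3}\sum_{s\in Z\setminus S}|\Delta_ha(s)|^2 .
\]
The points of $S$ cut $[-R,R]$ into closed intervals, called \emph{gaps}. Within a gap, the slopes $b(s)=(a(s+h)-a(s))/h$ satisfy
\begin{equation}\label{slopes}
|b(s)-b(s')|\le(e\,|s-s'|)^{1/2}.
\end{equation}

In this subsection $(Z_n,a_n,S_n)$ are chains with $h=h_n\to0$ and bounded energies $e_n$. We assume that the step functions defined by $a_n$ converge in measure to a piecewise $W^{2,2}$ function $w$.

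\begin{lemma}\label{lem:gaps}
Every neighborhood of a break point of $w$ meets $S_n$ for large $n$. Moreover $h^{-2}1_{Z_n\setminus S_n}\Delta_ha_n\rightharpoonup w''$ in $L^2$.
\end{lemma}

\begin{proof}
Along a subsequence, $\#S_n$ is constant and each of its points converges. Consider a gap whose limit is a nondegenerate interval. Convergence in measure and \eqref{slopes} force the slopes and the values to be bounded on it. By the Arzel\`a--Ascoli theorem, $a_n\to w$ and $b_n\to w'$ uniformly there. The second difference quotients are bounded in $L^2$, so they converge weakly to $w''$, and $w$ has no break point inside the interval. The remaining gaps have vanishing length.
\end{proof}

\begin{lemma}[Sublattices]\label{lem:sub}
Let $k\ge3$, and let $Z_n^0,\dots,Z_n^{k-1}$ be the sublattices of $Z_n$ with spacing $kh$. Suppose that the chains $(Z_n^i,a_n,S_n^i)$ also have bounded energies. Let $I$ be an open interval containing a break point $c$ of $w$. For all large $n$:
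\begin{enumerate}
\item[(i)] at least $k-1$ of the sets $S_n^i\cap I$ contain two or more points;
\item[(ii)] if $\#(S_n\cap I)\le2$, then at least $k-2$ of the sets $S_n^i\cap I$ contain two adjacent points of $Z_n^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a conclusion fails along a subsequence. Passing to a further subsequence and shrinking $I$, we may assume that all points of $S_n\cap I$ tend to $c$. We may also assume that they form a fixed number of clusters, with diameters $O(h)$ and mutual distances much larger than $h$. We use the identity
\begin{equation}\label{tent}
\Delta_{kh}a(s)=\sum_j(k-|j|)_+\,\Delta_ha(s+jh).
\end{equation}

(i) For a cluster $\mathcal C$, define
\[
g_{\mathcal C}(x)=\sum_{s\in\mathcal C}\Delta_ha_n(s)\frac{(x-s)_+}h,\qquad L_{\mathcal C}(x)=\sum_{s\in\mathcal C}\Delta_ha_n(s)\frac{x-s}h .
\]
Then $\Delta_hg_{\mathcal C}=1_{\mathcal C}\Delta_ha_n$ on $Z_n$. Let $I_{\mathcal C}$ be the closed $kh$-neighborhood of the convex hull of $\mathcal C$. Outside $I_{\mathcal C}$ we have $\Delta_{kh}g_{\mathcal C}=0$. Inside it, \eqref{tent} gives $\Delta_{kh}g_{\mathcal C}=\Delta_{kh}a_n+O(h^{3/2})$. Since $g_{\mathcal C}$ vanishes on the left and equals $L_{\mathcal C}$ on the right, for each $i$ we have the identity of affine functions
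\[
L_{\mathcal C}(x)=\sum_{s\in Z_n^i\cap I_{\mathcal C}}\Delta_{kh}g_{\mathcal C}(s)\frac{x-s}{kh}.
\]
If $S_n^i\cap I$ has at most one point, all coefficients in this sum but at most one are $O(h^{3/2})$. Hence $L_{\mathcal C}=O(h^{3/2})$ at some point of $Z_n^i\cap I_{\mathcal C}$. As (i) fails, this happens for two values of $i$, and so at two points at least $h$ apart. Therefore $L_{\mathcal C}=O(h^{3/2})$ on all of $I_{\mathcal C}$, for every cluster.

Now add $\sum_{\mathcal C}(L_{\mathcal C}1_{\{x>\max\mathcal C\}}-g_{\mathcal C})$ to $a_n$. This changes boundedly many values, so the limit is still $w$. The new chains have bounded energies even after $S_n\cap I$ is removed from the broken sites. This contradicts Lemma \ref{lem:gaps}.

(ii) Let $s_n\in S_n\cap I$ maximize $|\Delta_ha_n|$. Then $h^{-3/2}|\Delta_ha_n(s_n)|\to\infty$, for otherwise we could again remove $S_n\cap I$. By \eqref{tent}, along a subsequence,
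\[
\frac{\Delta_{kh}a_n(s_n+jh)}{\Delta_ha_n(s_n)}\to(k-|j|)+\lambda(k-|j-j_0|)_+\qquad(|j|<k)
\]
for some $\lambda\in[-1,1]$ and some integer $j_0\ne0$. The ratio $(k-|j-j_0|)_+/(k-|j|)$ is strictly monotone where it is positive, so the limit vanishes for at most one $j$. For every other $j$, the site $s_n+jh$ is eventually broken in its sublattice. The sites with $0<|j|<k$ form $k-1$ adjacent couples, lying in different sublattices. At least $k-2$ of these couples are broken, a contradiction.
\end{proof}

\subsection{Lower bounds}

Let $(u_n,D_n)$ be a bounded sequence with $u_n\to u$ in measure, so that $u\in\bX$. As in \cite{Gobbino}, we decompose the energy into chains. Index them by $\om=(\xi,y,\tau)$ with $0<|\xi|<1$, $y\in\xi^\perp\cap B_R$ and $\tau\in[0,1)$, and use the finite measure $d\pi=|\xi|\,d\tau\,dy\,d\rho(\xi)$. Set $h=\del_n|\xi|$ and
\[
Z_n(\om)=h(\tau+\mathbb Z),\quad a_n(s)=u_n(y+s\hat\xi),\quad S_n(\om)=\{s\in Z_n(\om):(y+s\hat\xi,\xi)\in D_n\}.
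\]
We identify $s$ with $y+s\hat\xi$. For $\psi$ supported in $B_R\times B_1$, Fubini's theorem gives
\begin{equation}\label{fubini}
\frac1\del\iint\psi\,dx\,d\rho=\int\sum_{s\in Z_n(\om)}\psi(y+s\hat\xi,\xi)\,d\pi .
\end{equation}
It follows that $\int e_n\,d\pi$ is bounded. If $\gamma_U(\om)$ is the number of break points in an open set $U$ of the corresponding slice of $u$, then \eqref{fubini} and \eqref{area} give
\begin{equation}\label{counts}
\int_UM_n[D_n]\,dx=\int\#(S_n(\om)\cap U)\,d\pi,\qquad \beta\cH(\Gamma_u\cap U)=2\int\gamma_U\,d\pi .
\end{equation}
The $L^1$ distance between a chain and the slice of $u$ has $\pi$-integral at most $\sup_{|z|\le\del}\|u_n(\cdot-z)-u\|_{L^1}$, which tends to $0$. All limiting statements below may be checked on subsequences. We therefore assume that the chains converge to the slices for a.e.\ $\om$.

For $k\ge3$, the lattice of $\om'=(\xi/k,y,\tau)$ has as its sublattices those of $\om^i=(\xi,y,(\tau+i)/k)$, $0\le i<k$. Since $\rho$ is nonincreasing, every $g\ge0$ satisfies
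\begin{equation}\label{refine}
\sum_i\int g(\om^i)\,d\pi=k\int g\,d\pi,\qquad \int g(\om')\,d\pi\le k^{d+1}\int g\,d\pi .
\end{equation}
Hence $\bar e_n(\om)=e_n(\om)+e_n(\om')+\sum_ie_n(\om^i)$ has bounded integral. We will use Fatou's lemma in the following form.

\medskip
\noindent(F) \emph{Let $Y_n\ge-C(1+\sqrt{\bar e_n})$ and let $Y$ be integrable. Suppose that, for a.e.\ $\om$, $\liminf Y_n(\om)\ge Y(\om)$ along every subsequence on which $\bar e_n(\om)$ is bounded. Then $\liminf\int Y_n\,d\pi\ge\int Y\,d\pi$.}
\medskip

\noindent To see this, apply Fatou's lemma to $Y_n+\eps\bar e_n$ and let $\eps\to0$.

\begin{proposition}\label{prop:lower}
Let $(u_n,D_n)$ be bounded, with $u_n\to u$ in measure.
\begin{enumerate}
\item[(i)] For every Borel set $A$, $\liminf\int_AW_n[u_n,D_n]\ge\int_A\Psi(\nabla^2u)$.
\item[(ii)] Along a subsequence, for a.e.\ $\om$, every neighborhood of a break point eventually contains at least two points of $S_n(\om)$.
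\item[(iii)] For every open set $U$, $\liminf\int_UM_n[D_n]\ge\beta\cH(\Gamma_u\cap U)$. Define the \emph{excess} $\ex(U)=\limsup\int_UM_n[D_n]-\beta\cH(\Gamma_u\cap U)$. Then every measure $0\le\pi'\le L\pi$ satisfies
\[
\limsup\int\#(S_n(\om)\cap U)\,d\pi'\le2\int\gamma_U\,d\pi'+L\ex(U).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\psi$ be continuous, with compact support in $B_R\times(B_1\setminus\{0\})$. Apply (F) to $Y_n=\pm\del\sum_{s\notin S_n}\kappa_n[u_n]\psi$ and use Lemma \ref{lem:gaps}. This shows that $1_{D_n^c}\kappa_n[u_n]\rightharpoonup\nabla^2u\,\hat\xi\cdot\hat\xi$ in $L^2(dx\,d\rho)$. The minimizers in the definition of $W_n$ are bounded in $L^2$, and they differ from these functions only on $D_n$, which has measure $O(\del)$. So they have the same weak limit. Now use the convexity of $\cW$.

(ii) Fix an interval $I$ with rational endpoints. Let $\Pi$ be the set of $\om$ whose slice has a break point in $I$, and let $\Pi_n$ be its subset where $\#(S_n(\om)\cap I)\ge2$. Apply (F) to $Y_n(\om)=\#\{i:\om^i\in\Pi_n\}$. Lemma \ref{lem:sub}(i) and \eqref{refine} give $k\liminf\pi(\Pi_n)\ge(k-1)\pi(\Pi)$. As $k$ is arbitrary, $\pi(\Pi\setminus\Pi_n)\to0$. Extract a subsequence along which the indicators of these sets tend to $0$ a.e., for all such $I$.

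(iii) Put $X_n=\#(S_n\cap U)-2\gamma_U$. By (ii) and dominated convergence, $\int X_n^-\,d\pi\to0$. By \eqref{counts}, this gives the first claim and also $\limsup\int X_n^+\,d\pi=\ex(U)$. The second claim follows.
\end{proof}

\begin{theorem}[Convergence of the energies]\label{thm:gamma}
Under Assumption \ref{as:kernel}:
\begin{enumerate}
\item[(i)] if $u_n\in\bH$ and $u_n\rightharpoonup u$ in $L^2$, then $\liminf E_n(u_n)\ge E_0(u)$;
\item[(ii)] $\lim_{\del\to0}E_\del(u)=E_0(u)$ for every $u\in\bH$.
\end{enumerate}
Thus $E_\del$ $\Gamma$-converges to $E_0$ for both weak and strong convergence in $L^2$, and $u\in\bH$ belongs to $\bX$ if and only if $\liminf_{\del\to0}E_\del(u)<\infty$.
\end{theorem}

\begin{proof}
In (i) we may assume that the energies are bounded. Then $u_n\to u$ in measure and $u\in\bX$, by Theorem \ref{thm:compact}. Choose $D_n$ almost optimal in the definition of $E_n(u_n)$ and apply Proposition \ref{prop:lower}. Part (ii) follows from (i) and Lemma \ref{lem:upper}.
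\end{proof}

\begin{remark}[De Giorgi's potential]
For $\alpha=0$ the theorem also holds for the energies $\del^{-1}\iint\psi(\del\kappa_\del[u]^2)\,dx\,d\rho$ with $\psi(t)=\frac2\pi\arctan(\frac\pi2t)$. They are comparable to $E_\del$ and at most $E_\del$. For the lower bound take $D_n=\{\del\kappa_n[u_n]^2>b\}$. By Proposition \ref{prop:lower}, any weak limit of the energy densities dominates $b^{-1}\psi(b)\Psi(\nabla^2u)\,dx+\psi(b)\beta\cH\res\Gamma_u$. The two terms are mutually singular, so we may let $b\to0$ in the first and $b\to\infty$ in the second.
\end{remark}

\section{Transfer of cracks}

We now show that damage with small excess almost separates the two sides of the limit crack. The \emph{leak} of a function $p$ through the unbroken pairs over $U$ is
\[
\Lambda_\del(p,D;U)=\frac1\del\int_U\int_{D_x^c}|p(x+\del\xi)-p(x)|\,d\rho\,dx .
\]
A \emph{transition function} is a smooth monotone $\Phi:\R\to[0,1]$ with $\Phi(0)=0$ and $\Phi'$ compactly supported. There is a countable family of them such that any two distinct numbers are sent to $0$ and $1$, in some order, by one of its members.

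\begin{lemma}\label{lem:chainleak}
Let $(Z_n,a_n,S_n)$ be chains, and let $\Phi$ be a transition function. Let $A\subset(-R,R)$ be open, and let $A'\subset A$ be compact, at distance at least $r_0>0$ from $\R\setminus A$. Put
\[
l_n=\sum_{s\in A'\cap Z_n\setminus S_n}|\Phi(a_n(s+h))-\Phi(a_n(s))| .
\]
Then $\#(S_n\cap A)-l_n\ge-C(1+\sqrt{e_n})$, with $C$ depending only on $\Phi,R,r_0$. If the chains have bounded energies and converge to $w$ as in Section 4.1, then
\[
\liminf\big(\#(S_n\cap A)-l_n\big)\ge\gamma+\gamma^*-\int_A|(\Phi\circ w)'| .
\]
Here $\gamma$ is the number of break points in $A$, and $\gamma^*$ is the number of those that are limits of couples of adjacent points of $S_n$.
\end{lemma}

\begin{proof}
Each term of $l_n$ belongs to one gap. If $a_n$ is monotone on a gap, that gap contributes at most $1$. Otherwise the slope changes sign, and by \eqref{slopes} a gap of length $L$ contributes at most $CL^{3/2}\sqrt{e_n}$. A gap that contributes has its left endpoint in $S_n\cap A$ or has length at least $r_0$. This proves the first claim.

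For the second, pass to a subsequence as in Lemma \ref{lem:gaps}. By the uniform convergence shown there, the nondegenerate gaps contribute at most $\int_A|(\Phi\circ w)'|+o(1)$. If $j$ points of $S_n$ converge to a point of $A$, the $j-1$ gaps between them contribute at most $1+o(1)$ each. A gap between adjacent sites contributes nothing. Since every break point is a limit of points of $S_n$, the claim follows.
\end{proof}

\begin{proposition}[Leak estimate]\label{prop:leak}
For each $\eta>0$ there is $C_\eta$, depending only on $\eta,\rho,\Om$, with the following property. Let $(u_n,D_n)$ be bounded, with $u_n\to u$ in measure and $M_n[D_n]\,dx\rightharpoonup\mu$ as measures. Let $N\subset\Gamma_u$ be compact with $\cH(N)>0$. Let $p=\Phi(u)$ or $p=\Phi(\partial_iu)$ for a transition function $\Phi$. Then there are an open set $U\supset N$ and functions $p_n:\R^d\to[0,1]$, vanishing outside $\Om$, such that $p_n\to p$ in $L^1$ and
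\[
\limsup\Lambda_n(p_n,D_n;U)\le\eta\,\cH(N)+C_\eta\big(\mu(N)-\beta\cH(N)\big).
\]
\end{proposition}

\begin{proof}
Take open sets $N\subset U\Subset V\subset B_{R-1}$, and write $h_V=\cH(\Gamma_u\cap V)$. As $V$ shrinks to $N$,
\begin{equation}\label{shrink}
|V|\to0,\qquad h_V\to\cH(N),\qquad \limsup\ex(V)\le\mu(N)-\beta\cH(N).
\end{equation}
The last quantity is nonnegative by Proposition \ref{prop:lower}(iii).

\textbf{Step 1: the case $p=\Phi(u)$.} Take $p_n=\Phi(u_n)$. Define $l_n(\om)$ as in Lemma \ref{lem:chainleak}, with $A$ and $A'$ the slices of $V$ and $\overline U$. By \eqref{fubini}, $\Lambda_n(p_n,D_n;U)\le\int l_n\,d\pi$. For $k\ge3$ put
\[
Y_n(\om)=\sum_{i=0}^{k-1}\big(\#(S_n(\om^i)\cap V)-l_n(\om^i)\big)+k\,\#(S_n(\om')\cap V).
\]
We work along a subsequence given by Proposition \ref{prop:lower}(ii). Fix a typical $\om$ and a subsequence on which $\bar e_n(\om)$ is bounded. Refine it so that the points of all $k+1$ broken sets converge and keep the same pattern of adjacency.

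Each break point in $V$ attracts at least two points of $S_n(\om')$. If it attracts three or more, it contributes at least $k+3k$ to the lower bound for $Y_n$ given by Lemma \ref{lem:chainleak}. If it attracts exactly two, it contributes at least $k+(k-2)+2k$, by Lemma \ref{lem:sub}(ii). Hence, with $w$ the slice of $u$,
\[
\liminf Y_n\ge(4k-2)\gamma_V-k\int_V|(\Phi\circ w)'| .
\]
Apply (F), divide by $k$, and use \eqref{counts} and \eqref{refine}. We obtain
\begin{multline*}
\liminf\Big(\int_VM_n[D_n]-\Lambda_n(p_n,D_n;U)+\int\#(S_n(\om')\cap V)\,d\pi\Big)\\
\ge\Big(2-\frac1k\Big)\beta h_V-\int_V|\nabla p| .
\end{multline*}
We have $\gamma_V(\om')=\gamma_V(\om)$. So by \eqref{refine} and Proposition \ref{prop:lower}(iii), the last integral on the left has upper limit at most $\beta h_V+k^{d+1}\ex(V)$. Therefore
\[
\limsup\Lambda_n(p_n,D_n;U)\le\frac\beta kh_V+(1+k^{d+1})\ex(V)+\int_V|\nabla p| .
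\]
Since $p\in SBV$, we conclude from \eqref{shrink}, choosing first $k$ large and then $V$ small.

\textbf{Step 2: the case $p=\Phi(\partial_iu)$; outliers.} Fix $\sigma\in(0,\frac12]$ and $\lambda\in(0,1)$, and take the cubes and outliers of $\lambda u_n$. Put $\tilde p_n=\Phi(\lambda^{-1}\partial_i\ell_Q)$ on $Q$, and $p_n=1_\Om\tilde p_n$. By Theorem \ref{thm:compact}, $p_n\to p$ in $L^1$.

Let $o_n=\del^{-1}|O\cap U^{2\del}|$ and $L_0=\sup_n\iint_{D_n^c}\kappa_n[u_n]^2\,dx\,d\rho$. Separating broken from unbroken pairs in \eqref{cubes}, we get for large $n$
\[
o_n\le C_\sigma\lambda^2L_0+C_d\int\#(S_n(\om)\cap V)\,d\pi_\sigma,\qquad d\pi_\sigma=\frac{1_{B_\sigma}(\xi)}{|B_\sigma|}|\xi|\,d\tau\,dy\,d\xi .
\]
Here $\pi_\sigma\le C_\sigma\pi$, and $\int\gamma_V\,d\pi_\sigma\le\sigma h_V$ by \eqref{area}. Proposition \ref{prop:lower}(iii) yields
\begin{equation}\label{outliers}
\limsup o_n\le C_\sigma\lambda^2L_0+C_d\,\sigma h_V+C_\sigma\ex(V).
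\end{equation}

\textbf{Step 3: unbroken pairs preserve the slope.} Measure sets of pairs by $\del^{-1}dx\,d\rho$. Call a pair \emph{clean} if it is unbroken and none of its three points is an outlier. Unbroken pairs that are not clean contribute at most $3o_n$ to $\Lambda_n(\tilde p_n,D_n;U)$.

A \emph{cell} is a set $\{(x,\xi):x\in Q,\ x+\del\xi\in Q'\}$ of positive measure, where $Q$ meets $U$. Call it \emph{thin} if the clean pairs make up less than the fraction $\sigma$ of it. In a thin cell the clean pairs have at most $2\sigma$ times the measure of the others. So they contribute in total at most $2\sigma(\int_VM_n[D_n]+3o_n)$.

Consider a cell that is not thin, and write $x'=x+\del\xi$. Let $Q''$ be the cube centered at $2x_Q-x_{Q'}$, so that $2x-x'\in3Q''$. The affine function
\[
L(x,x')=\ell_{Q'}(x')-2\ell_Q(x)+\ell_{Q''}(2x-x')
\]
satisfies $\nabla_{x'}L+\frac12\nabla_xL=\nabla\ell_{Q'}-\nabla\ell_Q$. In the variables $(x,x')/\del$, the normalized measures of the cells form, up to translation, a finite family of absolutely continuous measures. This family depends only on $\sigma$ and $\rho$. Hence there is $c_\sigma>0$ such that the slab $\{|L|<c_\sigma\del|\nabla\ell_{Q'}-\nabla\ell_Q|\}$ carries at most the fraction $\sigma/2$ of the cell. At least half of the clean pairs lie outside this slab. The clean pairs of the cell therefore contribute at most $C\iint_{\rm clean}\del^{-2}|L|\,dx\,d\rho$, with $C$ depending on $\sigma,\lambda,\Phi$.

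Let $r^2=\sum_Q1_{3Q}\,\varphi(\del^{-3/2}(\lambda u_n-\ell_Q))$. On a clean pair,
\[
\del^{-2}|L|\le|\kappa_n[u_n]|+\del^{-1/2}\big(r(x+\del\xi)+2r(x)+r(x-\del\xi)\big).
\]
By \eqref{cubes}, $\int r^2\le C\del$, so the right side is bounded in $L^2(D_n^c;dx\,d\rho)$. By the Cauchy--Schwarz inequality, all cells that are not thin contribute at most $C'|V|^{1/2}$, with $C'$ independent of $n$ and $V$.

\textbf{Step 4: conclusion.} The functions $p_n$ and $\tilde p_n$ differ only on $(\partial\Om)^{\sigma\del}$. Since $\Om$ is Lipschitz, the part of this set in $U^\del$ has volume at most $C_\Om\sigma\del\,\cH(\partial\Om\cap V)$ for large $n$. Their leaks thus differ by at most $2C_\Om\sigma\cH(\partial\Om\cap V)$. Combine this with Step 3, \eqref{outliers} and \eqref{shrink}. As $V$ shrinks to $N$, our bound on $\limsup\Lambda_n(p_n,D_n;U)$ has upper limit at most
\[
C\sigma\cH(N)+C_\sigma\big(\mu(N)-\beta\cH(N)\big)+C_\sigma\lambda^2L_0 ,
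\]
where $C$ depends only on $\rho$ and $\Om$. Choose $\sigma$ in terms of $\eta$, then $\lambda$, and finally $V$.
\end{proof}

\begin{definition}[Cracks formed without excess]\label{def:noexcess}
Let $D_n$ be damage sets with $\int M_n[D_n]$ bounded. A Borel set $K$ with $\cH(K)<\infty$ is \emph{formed without excess in $(D_n)$} if, for every $\eps>0$, it is a countable disjoint union of Borel sets $A_j$ as follows. For each $j$ there is a bounded sequence $(u_n^j,D_n^j)$ with
\[
D_n^j\subset D_n,\qquad u_n^j\to u^j\text{ in measure},\qquad M_n[D_n^j]\,dx\rightharpoonup\mu^j,\qquad A_j\subset\Gamma_{u^j},
\]
and $\sum_j\big(\mu^j(A_j)-\beta\cH(A_j)\big)\le\eps$.
\end{definition}

The use of level sets to separate the two sides of the crack in the next proof is due to Francfort and Larsen \cite{FL}.

\begin{proposition}[Transfer]\label{prop:transfer}
Let $K$ be formed without excess in $(D_n)$. For every $v\in\bX$ and $\eta>0$ there are $v_n\in\bH$ with $v_n\to v$ in $L^2$ and
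\[
\limsup F_n(v_n,D_n;\R^d)\le\int\Psi(\nabla^2v)\,dx+\beta\cH(\Gamma_v\setminus K)+\eta .
\]
\end{proposition}

\begin{proof}
It suffices to obtain the error $C\eta(1+\cH(K))$.

\textbf{Step 1: localization.} Use Definition \ref{def:noexcess} with $\eps=\eta/C_\eta$. At $\cH$-a.e.\ point of $A_j$, one of countably many functions $\Phi(u^j)$, $\Phi(\partial_iu^j)$ has traces $0$ and $1$. On $\partial\Om$ the outer trace is the one equal to $0$. By rectifiability and inner regularity, there are finitely many disjoint compact sets $N_m\subset K$ of positive $\cH$-measure, with $\cH(K\setminus\bigcup N_m)\le\eta$, such that each $N=N_m$ has these properties:
\begin{itemize}
\item $N$ lies in one $A_j$, and on the boundary of the open epigraph $G$ of a Lipschitz function, taken in a direction $\mathbf e$;
\item one function $p=\Phi(u^j)$ or $\Phi(\partial_iu^j)$ has trace $1$ from $G$ and trace $0$ from the other side, $\cH$-a.e.\ on $N$;
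\item either $N\subset\Om$, or $G$ coincides with $\Om$ near $N$.
\end{itemize}
Put $\eta_m=\eta\cH(N)+C_\eta(\mu^j(N)-\beta\cH(N))$. Then $\eta_m>0$ and $\sum\eta_m\le\eta(1+\cH(K))$.

Write $\Var(g;\cdot)$ for the total variation measure of $g$. We have $\Var(p-1_G;N)=0$, and enlarging the damage set decreases the leak. By Proposition \ref{prop:leak} we can thus find $p_n\to p$ and a bounded open set $U\supset N$ with
\[
\limsup\Lambda_n(p_n,D_n;U)\le\eta_m,\qquad \Var(p-1_G;U)\le\eta_m,\qquad E_0(v;U\setminus N)\le\eta_m .
\]
We take the sets $U=U_m$ disjoint, with either $U\subset\Om$ or $U\cap G=U\cap\Om$. Fix open sets $N\subset V'\Subset V\Subset U$, with $V$ smooth.

\textbf{Step 2: a separating set.} Let $r>0$ be small. Choose a Lipschitz function $0\le\zeta\le1$ that equals $1$ on a uniform neighborhood of $\partial G$ and vanishes outside $(G-r\mathbf e)\setminus(G+r\mathbf e)$. Put $q_n=1_G+\zeta(p_n-p)$. Let $|x'-x|\le\del$ with $n$ large. Then $1_G(x')\ne1_G(x)$ implies $\zeta(x)=1$, and so
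\begin{multline*}
|q_n(x')-q_n(x)|\le|p_n(x')-p_n(x)|+|(p-1_G)(x')-(p-1_G)(x)|\\
+\del\operatorname{Lip}(\zeta)\,|p_n-p|(x').
\end{multline*}
It follows that $\limsup\Lambda_n(q_n,D_n;V)\le2\eta_m$. By the layer cake formula there is $s_n\in(0,1)$ such that $G_n=\{q_n>s_n\}$ satisfies
\[
\limsup\Lambda_n(1_{G_n},D_n;V)\le2\eta_m,\qquad G+r\mathbf e\subset G_n\subset G-r\mathbf e .
\]

\textbf{Step 3: the competitor.} In each $V=V_m$ define
\[
w_n=v(\cdot+2r\mathbf e)\ \text{ on }V\cap G_n,\qquad w_n=v(\cdot-2r\mathbf e)\ \text{ on }V\setminus G_n ,
\]
and let $w_n=v$ elsewhere. If $x\in V\setminus\Om$, then $q_n(x)=0$ and $x-2r\mathbf e\in U\setminus G=U\setminus\Om$. Thus $w_n\in\bH$. Also $\|w_n-v\|\to0$ as $r\to0$, uniformly in $n$.

Consider the unbroken pairs with $B_\del(x)\subset V$. Those with points both in $G_n$ and outside it contribute at most $2\Lambda_n(1_{G_n},D_n;V)$ to $\int T_n[w_n,D_n]$, by the symmetry of $D_n$. Each of the others has the curvature of $v$ at a translated pair. The center of that pair lies in a fixed compact subset of $U\setminus\partial G\subset U\setminus N$. Lemma \ref{lem:upper} and \eqref{elementary} therefore give
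\[
\limsup\int_{\{x:B_\del(x)\subset V\}}T_n[w_n,D_n]\,dx\le C\eta_m .
\]
The $\del$-neighborhood of $\partial V$ contributes at most $C\cH(\partial V)$ to $\int T_n[w_n]$. Hence $\limsup E_n(w_n)$ is bounded independently of $r$.

Let $r=r_n\to0$ slowly enough to preserve these bounds. Then $w_n\to v$ in $L^2$, the energies $E_n(w_n)$ are bounded, and $\limsup F_n(w_n,D_n;V'_m)\le C\eta_m$. Apply Lemma \ref{lem:glue} with the compact set $\bigcup N_m$ and its neighborhood $\bigcup V_m'$. The resulting $v_n\in\bH$ satisfy $|v_n-v|\le|w_n-v|$ and
\[
\limsup F_n(v_n,D_n;\R^d)\le C\sum\eta_m+E_0\Big(v;\R^d\setminus\bigcup N_m\Big)+\eta .
\]
Since $\cH(K\setminus\bigcup N_m)\le\eta$, this proves the claim.
\end{proof}

\section{Convergence results}

Let the load $f:[0,1]\to\bH$ be Lipschitz. The plate rests on an elastic foundation, so that its potential energy contains the term $J(t,u)=\|u\|^2-2\langle f(t),u\rangle$. Some confinement of this kind is needed under a dead load, as in \cite{DFT}, since a detached piece could otherwise move arbitrarily far. The total energies are
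\begin{align*}
\cE_\del(t,u,D)&=\int\big(W_\del[u,D]+M_\del[D]\big)\,dx+J(t,u),\\
\cE_0(t,u,K)&=\int\Psi(\nabla^2u)\,dx+\beta\cH(K)+J(t,u).
\end{align*}

\begin{definition}[Nonlocal evolution]\label{def:evolution}
Let $\del_n\to0$. Let $0=t_n^0<\dots<t_n^{k_n}=1$ be partitions whose mesh tends to $0$, and let $\eps_n>0$ satisfy $k_n\eps_n\to0$. Start from $D_n^{-1}=\emptyset$. Choose $(u_n^j,D_n^j)$ to minimize $\cE_n(t_n^j,u,D)$, up to the error $\eps_n$, among all $u\in\bH$ and all damage sets $D\supset D_n^{j-1}$. Put $(u_n(t),D_n(t))=(u_n^j,D_n^j)$, where $t_n^j$ is the last partition point not exceeding $t$.
\end{definition}

These evolutions exist because $\cE_n\ge-\|f(t)\|^2$.

\begin{theorem}[Convergence to Griffith crack growth]\label{thm:main}
Let $\Om\subset\R^d$, $d\ge2$, be bounded, open and Lipschitz, and let Assumption \ref{as:kernel} hold. Consider any nonlocal evolutions as in Definition \ref{def:evolution}. There are a subsequence, deflections $u(t)\in\bX$, and countably rectifiable sets $K(t)\subset\overline\Om$ of finite $\cH$-measure such that, for every $t\in[0,1]$:
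\begin{enumerate}
\item[(a)] \emph{Irreversibility.} $K(s)\subset K(t)$ for $s\le t$, and $\cH(\Gamma_{u(t)}\setminus K(t))=0$.
\item[(b)] \emph{Initial state.} $K(0)=\Gamma_{u(0)}$, and $u(0)$ minimizes $E_0+J(0,\cdot)$.
\item[(c)] \emph{Global stability.} $\cE_0(t,u(t),K(t))\le\cE_0(t,v,K(t)\cup\Gamma_v)$ for all $v\in\bX$.
\item[(d)] \emph{Energy balance.}
\[
\cE_0(t,u(t),K(t))=\cE_0(0,u(0),K(0))-2\int_0^t\langle\dot f(r),u(r)\rangle\,dr .
\]
\item[(e)] \emph{Convergence.} $u_n(t)\to u(t)$ strongly in $L^2$, and
\[
\int W_n[u_n(t),D_n(t)]\,dx\to\int\Psi(\nabla^2u(t))\,dx,\qquad M_n[D_n(t)]\,dx\rightharpoonup\beta\cH\res K(t).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Properties (a)--(d) define a quasistatic evolution in the sense of \cite{FM,FL}. Its existence is part of the conclusion. No bound on the number of crack components is imposed.
\end{remark}

\begin{proof}
We write
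\begin{gather*}
\cP_n(t)=\int W_n[u_n(t),D_n(t)]\,dx+J(t,u_n(t)),\qquad m_n(t)=\int M_n[D_n(t)]\,dx,\\
\cP_0(t,v)=\int\Psi(\nabla^2v)\,dx+J(t,v).
\end{gather*}

\textbf{Step 1: a priori estimates.} Comparison with $(0,D_n^{j-1})$ bounds $\|u_n(t)\|$ and the bending energy uniformly, and it also bounds $m_n(0)$. Comparison with $(u_n^{j-1},D_n^{j-1})$ and summation over $j$ give, for $s\le t$,
\begin{equation}\label{energyineq}
\cP_n(t)+m_n(t)\le\cP_n(s)+m_n(s)-2\int_s^t\langle\dot f,u_n\rangle\,dr+o(1).
\end{equation}
So $m_n(1)$ is bounded, and $(u_n(t),D_n(t))$ is a bounded sequence. For any $v_n\in\bH$ bounded in $L^2$, almost minimality gives
\begin{equation}\label{stab}
\cP_n(t)\le F_n(v_n,D_n(t);\R^d)+J(t,v_n)+o(1).
\end{equation}

Let $s\le t$. Test \eqref{stab} at time $t$ with $\frac12(u_n(s)+u_n(t))$. Since $W_n$ is convex in $u$ and nonincreasing in $D$,
\[
\tfrac12\|u_n(t)-u_n(s)\|^2\le\cP_n(s)-\cP_n(t)+C(t-s)+o(1).
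\]
Testing \eqref{stab} at time $s$ with $u_n(t)$ gives $\cP_n(s)\le\cP_n(t)+m_n(t)-m_n(s)+C(t-s)+o(1)$. Together these yield
\begin{equation}\label{continuity}
\|u_n(t)-u_n(s)\|^2\le2\big(m_n(t)-m_n(s)\big)+C(t-s)+o(1).
\end{equation}

\textbf{Step 2: the limit.} By Helly's theorem we may assume that $m_n(t)\to m(t)$ for all $t$. Let $I_\infty\subset[0,1]$ be countable and dense, containing $0$, $1$ and the discontinuities of $m$. By Theorem \ref{thm:compact} and a diagonal argument we may assume that, for $t\in I_\infty$, $u_n(t)\to u(t)\in\bX$ in measure and
\[
M_n[D_n(t)]\,dx\rightharpoonup\mu_t,\qquad \big(W_n[u_n(t),D_n(t)]+u_n(t)^2\big)\,dx\rightharpoonup\mathsf e_t .
\]
In particular $\cP_n(t)$ tends to $\cP(t)=\mathsf e_t(\R^d)-2\langle f(t),u(t)\rangle$ for these $t$.

If $t\notin I_\infty$, then $m$ is continuous at $t$. By \eqref{continuity}, $u_n(t)$ is a Cauchy sequence in $L^1$, and its limit $u(t)$ lies in $\bX$. By monotonicity, $M_n[D_n(t)]\,dx$ converges to $\mu_t=\sup\{\mu_s:s\in I_\infty,\ s<t\}$. For all $t$ define
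\[
K(t)=\bigcup_{s\in I_\infty,\ s\le t}\Gamma_{u(s)} .
\]
Proposition \ref{prop:lower} gives, for all $t$,
\begin{equation}\label{lsc}
\mu_t\ge\beta\cH\res\big(K(t)\cup\Gamma_{u(t)}\big),\qquad \liminf\cP_n(t)\ge\cP_0(t,u(t)).
\end{equation}
For $t\in I_\infty$ it also gives $\mathsf e_t\ge(\Psi(\nabla^2u(t))+u(t)^2)\,dx$.

Put $\mathcal R(s,t)=2\int_s^t\langle\dot f(r),u(t)-u(r)\rangle\,dr$. By \eqref{continuity}, $|\mathcal R(s,t)|\le C(t-s)(m(t)-m(s)+t-s)^{1/2}$. Hence every partition $(t_i)$ of mesh $h$ satisfies
\begin{equation}\label{riemann}
\sum_i|\mathcal R(t_{i-1},t_i)|\le C\sqrt h .
\end{equation}

At time $0$, almost minimality and Lemma \ref{lem:upper} give $\cP(0)+m(0)\le E_0(v)+J(0,v)$ for every $v\in\bX$. Taking $v=u(0)$ and using \eqref{lsc}, we obtain (b) and $\mu_0=\beta\cH\res K(0)$.

\textbf{Step 3: dissipation away from the old crack.} Let $s<t$ belong to $I_\infty$. Take a compact set $N\subset K(s)$, an open set $U\supset N$ and $\eta>0$. Let $v_n$ be given by Lemma \ref{lem:glue} with $w_n=u_n(t)$. This competitor follows the actual evolution near the old crack and the limit deflection away from it. We have $v_n\rightharpoonup u(t)$ and $v_n^2\le u(t)^2+1_Uu_n(t)^2$. Moreover
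\[
F_n(u_n(t),D_n(s);U)\le\int_U\big(W_n[u_n(t),D_n(t)]+M_n[D_n(t)]-M_n[D_n(s)]\big)\,dx .
\]
Test \eqref{stab} at time $s$ with $v_n$. Let $n\to\infty$, and then let $U$ shrink to $N$ and $\eta\to0$. We find
\[
\cP(s)\le(\mathsf e_t+\mu_t-\mu_s)(N)+\cP_0(s,u(t))+\beta\cH(K(t)\setminus N).
\]
Since $|N|=0$, the lower bound on $\mathsf e_t$ gives $\mathsf e_t(N)+\cP_0(t,u(t))\le\cP(t)$. Thus
\[
\cP(s)\le\cP(t)+2\langle f(t)-f(s),u(t)\rangle+(\mu_t-\mu_s)(N)+\beta\cH(K(t)\setminus N).
\]
Add the limit of \eqref{energyineq}, and let $N$ exhaust $K(s)$ in $\cH$-measure. The result is
\begin{equation}\label{increment}
(\mu_t-\mu_s)\big(\R^d\setminus K(s)\big)\le\beta\cH\big(K(t)\setminus K(s)\big)+\mathcal R(s,t).
\end{equation}

\textbf{Step 4: the crack is formed without excess.} Let $t\in I_\infty$, and take a partition $0=t_0<\dots<t_q=t$ in $I_\infty$ of mesh $h$. Put $A_0=K(0)$ and $A_i=K(t_i)\setminus K(t_{i-1})$. By \eqref{increment} and \eqref{riemann},
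\begin{align*}
\sum_{i=0}^q\mu_{t_i}(A_i)&=\mu_0(K(t))+\sum_{j=1}^q(\mu_{t_j}-\mu_{t_{j-1}})\big(K(t)\setminus K(t_{j-1})\big)\\
&\le\beta\cH(K(t))+C\sqrt h .
\end{align*}
Split each $A_i$ into countably many Borel sets, each contained in some $\Gamma_{u(s)}$ with $s\in I_\infty$ and $s\le t_i$. For such $s$ we have $\mu_s\le\mu_{t_i}$. Since $h$ is arbitrary, $K(t)$ is formed without excess in $(D_n(t'))$ for every $t'\ge t$.

Proposition \ref{prop:transfer} and \eqref{stab} now give, for every $v\in\bX$,
\begin{equation}\label{limitstab}
\limsup\cP_n(t)\le\cP_0(t,v)+\beta\cH(\Gamma_v\setminus K(t)).
\end{equation}
This holds for all $t\in[0,1]$. Indeed, for $t\notin I_\infty$ we apply the proposition to $K(s)$ with $s\in I_\infty$, $s<t$, and let $s\uparrow t$.

\textbf{Step 5: stability and energy balance.} Call $t$ \emph{regular} if $\cH(\Gamma_{u(t)}\setminus K(t))=0$. Every $t\in I_\infty$ is regular. At a regular time, \eqref{lsc} and \eqref{limitstab} with $v=u(t)$ show that $\cP_n(t)\to\cP_0(t,u(t))$. Then \eqref{limitstab} is (c).

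Write $\cE(t)=\cE_0(t,u(t),K(t))$. If $s<t$ are regular, then (c) at time $s$ with $v=u(t)$ gives
\[
\cE(s)\le\cE(t)+2\int_s^t\langle\dot f,u\rangle\,dr+\mathcal R(s,t).
\]
Sum this over fine partitions of $[0,t]$ and use \eqref{riemann}. Combining the result with \eqref{energyineq} and \eqref{lsc}, we get
\[
\cE(0)-2\int_0^t\langle\dot f,u\rangle\,dr\le\cE(t)\le\cP_0(t,u(t))+m(t)\le\cE(0)-2\int_0^t\langle\dot f,u\rangle\,dr .
\]
So at regular times (d) holds, and $\mu_t=\beta\cH\res K(t)$.

For $t\notin I_\infty$, the identity $\mu_t=\beta\cH\res K(t)$ follows by taking the supremum over earlier times in $I_\infty$. By \eqref{lsc}, such $t$ is regular too. This proves (a), (c) and (d) for all $t$.

Finally, $\cP_n(t)\to\cP_0(t,u(t))$, the load term converges, and the bending energy and $\|u_n(t)\|^2$ are separately lower semicontinuous. Hence both converge, which completes the proof of (e).
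\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} F.~Acanfora and M.~Ponsiglione. Quasi static growth of brittle cracks in a linearly elastic flexural plate. \emph{Ann. Mat. Pura Appl.}, 185:293--317, 2006.

\bibitem{ADKT} S.~Almi, E.~Davoli, A.~Kubin, and E.~Tasso. On De Giorgi's conjecture of nonlocal approximations for free-discontinuity problems: the symmetric gradient case. arXiv:2410.23908.

\bibitem{AT} S.~Almi and E.~Tasso. Brittle fracture in linearly elastic plates. arXiv:2006.09150.

\bibitem{AFM} L.~Ambrosio, L.~Faina, and R.~March. Variational approximation of a second order free discontinuity problem in computer vision. \emph{SIAM J. Math. Anal.}, 32:1171--1197, 2001.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{BLR} M.~Blum, M.~Luby, and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. System Sci.}, 47:549--595, 1993.

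\bibitem{Braides} A.~Braides. Discrete approximation of functionals with jumps and creases. arXiv:math/0010048.

\bibitem{BDV} A.~Braides, A.~Defranceschi, and E.~Vitali. A compactness result for a second-order variational discrete model. \emph{ESAIM Math. Model. Numer. Anal.}, 46:389--410, 2012.

\bibitem{CLT} M.~Carriero, A.~Leaci, and F.~Tomarelli. A second order model in image segmentation: Blake \& Zisserman functional. In \emph{Variational Methods for Discontinuous Structures}, pages 57--72. Birkh\"auser, 1996.

\bibitem{DFT} G.~Dal Maso, G.~A. Francfort, and R.~Toader. Quasistatic crack growth in nonlinear elasticity. \emph{Arch. Ration. Mech. Anal.}, 176:165--225, 2005.

\bibitem{DF} B.~D. Duong and M.~Friedrich. Eigenfracture approximation of quasi-static crack growth in brittle materials. arXiv:2602.11915.

\bibitem{FL} G.~A. Francfort and C.~J. Larsen. Existence and convergence for quasi-static evolution in brittle fracture. \emph{Comm. Pure Appl. Math.}, 56:1465--1500, 2003.

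\bibitem{FM} G.~A. Francfort and J.-J. Marigo. Revisiting brittle fracture as an energy minimization problem. \emph{J. Mech. Phys. Solids}, 46:1319--1342, 1998.

\bibitem{Giacomini} A.~Giacomini. Ambrosio--Tortorelli approximation of quasi-static evolution of brittle fractures. \emph{Calc. Var. Partial Differential Equations}, 22:129--172, 2005.

\bibitem{Gobbino} M.~Gobbino. Finite difference approximation of the Mumford--Shah functional. \emph{Comm. Pure Appl. Math.}, 51:197--228, 1998.

\bibitem{Lipton} R.~Lipton. Cohesive dynamics and brittle fracture. \emph{J. Elasticity}, 124:143--191, 2016.

\bibitem{OF} J.~O'Grady and J.~Foster. Peridynamic plates and flat shells: a non-ordinary, state-based model. \emph{Int. J. Solids Struct.}, 51:4572--4579, 2014.

\bibitem{RTT} P.~Radu, D.~Toundykov, and J.~Trageser. A nonlocal biharmonic operator and its connection with the classical analogue. arXiv:1410.3488.

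\bibitem{Silling} S.~A. Silling. Reformulation of elasticity theory for discontinuities and long-range forces. \emph{J. Mech. Phys. Solids}, 48:175--209, 2000.

\end{thebibliography}

\end{document}
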